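# Small Perturbations of Convex Bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the signed measures that occur as weak derivatives of one-parameter families of convex bodies starting at a given body $K\subset\mathbb R^n$. Kipp solved this problem for polytopes; we make no assumption on $K$. The answer is an integral representation built from the faces of $K$ and of its projections, which carry polynomial weights. Unlike for polytopes, the resulting cone need not be closed. As an application, we obtain facewise conditions for local maximizers of the isotropic constant.

## 1. Introduction

Throughout, $n\ge2$, and a convex body is a compact convex set with interior points. We write $h_K$ for the support function of $K$, $F(K,u)$ for the face with outer normal $u$, $\sigma_K$ for surface area on $\operatorname{bd}K$, and $S_K$ for the image of $\sigma_K$ under the Gauss map; see [Sch]. The space $\mathsf M(\operatorname{bd}K)$ of finite signed Borel measures carries the total variation norm $\|\cdot\|$ and the weak topology induced by the continuous functions. Its positive cone is $\mathsf M^+(\operatorname{bd}K)$.

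First-order conditions for functionals built from integrals over $K$ require knowing how such integrals can vary while the body stays convex. The following notion is taken from Kipp [K1].

**Definition 1.1.** A measure $\mu\in\mathsf M(\operatorname{bd}K)$ is a *small perturbation* of $K$ if there are convex bodies $K_t$, $t\in(0,1]$, with
$$\lim_{t\to0^+}\frac1t\Big(\int_{K_t}\psi\,dx-\int_K\psi\,dx\Big)=\int\psi\,d\mu\qquad\text{for all }\psi\in C(\mathbb R^n).$$
We say that the family *realizes* $\mu$, and call $\limsup_{t\to0}\operatorname{vol}(K_t\triangle K)/t$ its *speed*. The set of small perturbations is $\mathsf W(K)$, and $\mathsf W^\pm(K)=\mathsf W(K)\cap-\mathsf W(K)$.

The speed is always finite, and $K_t\to K$ in the Hausdorff metric [K1, Lemma 2.1]. Kipp asks for a description of these sets for every $K$ [K1, Question 1.5]. Weisshaupt [Wei] had shown that $\mathsf W(K)$ contains the measures $f\sigma_K$ with $f$ concave and Lipschitz.

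Kipp's main theorem settles the case of polytopes. Call a function *$p$-admissible* if it is convex and, when $p\ge2$, non-negative. For a polytope $P$, a measure belongs to $\mathsf W(P)$ if and only if, on the relative interior of each $m$-face with $0\le m\le n-1$, it has a density $-\gamma^{n-m}$ with $\gamma$ $(n-m)$-admissible [K1, Theorem 1.7]. We know of no characterization for a larger class of bodies.

A general body may have uncountably many faces, so we first need measures on them. For a convex body $L\subset\mathbb R^{m+1}$, disintegration along the Gauss map gives
$$\sigma_L=\int\sigma_{L,u}\,dS_L(u),$$
where $\sigma_{L,u}$ is a probability measure on $F(L,u)$. For $m=0$, $\sigma_L$ is the counting measure.

**Theorem 1.2.** *For $S_L$-almost every $u$, the measure $\sigma_{L,u}$ has a polynomial density of degree at most $m-\dim F(L,u)$ with respect to Lebesgue measure on $F(L,u)$.*

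Caravenna and Daneri [CD] proved that these conditional measures are equivalent to Lebesgue measure on the faces. Ciosmak [Cio] obtained concavity properties for a related decomposition. We have not found the polynomial form in the literature.

The role of the $m$-faces of a polytope will be played by the faces of $(m+1)$-dimensional projections. Let $E\neq\{0\}$ be a linear subspace, $\pi_E$ the orthogonal projection, and $L=\pi_EK$. We call $E$ *sharp* for $K$ if $\pi_E$ is injective on $K\cap\pi_E^{-1}(\operatorname{bd}L)$, the boundary being taken in $E$. The inverse $\iota_E\colon\operatorname{bd}L\to\operatorname{bd}K$ is then continuous and maps $F(L,u)$ affinely onto $F(K,u)$. We put
$$\sigma^E_u=(\iota_E)_*\sigma_{L,u}.$$
In particular, $\mathbb R^n$ is sharp. We also need limits of these weighted faces, which remember the affine shape of a face that collapses. Let $B^k$ denote the unit ball of $\mathbb R^k$.

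**Definition 1.3.** A *cell* is a triple $(D,w,T)$ consisting of

- a convex body $D\subset\mathbb R^k$, $0\le k<n$, with $B^k\subset D\subset nB^k$;
- a polynomial $w$ of degree less than $n$ that is a probability density on $D$;
- an affine map $T\colon\mathbb R^k\to\mathbb R^n$ with $T(D)\subset\operatorname{bd}K$.

The cells form a compact metrizable space, in which $k$ is locally constant. A cell *represents* a measure $\tau$ if $T$ is injective and $\tau=T_*(w1_D\,dx)$.

For $0\le m\le n-1$, let $\mathcal C_m(K)$ be the smallest closed set of cells with the following property: for every sharp $E$ of dimension $m+1$ and $S_{\pi_EK}$-almost every $u$, it contains all cells that represent $\sigma_u^E$.

A measure is *elementary* if it has the form
$$-T_*\big(\gamma^{\,n-m}\,w1_D\,dx\big),\tag{1.1}$$
where $(D,w,T)\in\mathcal C_m(K)$ and $\gamma\colon\operatorname{int}D\to\mathbb R$ is $(n-m)$-admissible with $\int_D|\gamma|^{n-m}w\,dx\le1$. The set of elementary measures is $\mathcal E(K)$.

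The smallest closed set exists because the space of cells has a countable base. By Theorem 1.2 and John's theorem, almost every $\sigma_u^E$ is represented by a cell. Our main result is the following.

**Theorem 1.4.** *Let $K\subset\mathbb R^n$ be any convex body, $\mu\in\mathsf M(\operatorname{bd}K)$ and $r\ge0$. Then $\mu$ is realized by a family of speed at most $r$ if and only if*
$$\mu=r\int\nu\,d\lambda(\nu)\tag{1.2}$$
*for a probability measure $\lambda$ concentrated on a weakly Borel subset of $\mathcal E(K)$. Thus $\mathsf W(K)$ is the convex cone of all measures of the form (1.2).*

For a polytope, $\mathcal C_m$ describes the uniform measures on the $m$-faces, and we recover Kipp's theorem (Section 6). Here are some consequences for general bodies.

**Corollary 1.5.**

(i) *If $\mu\in\mathsf W(K)$ and the Borel set $A$ is a union of relative interiors of faces of $K$, then $\mu|_A\in\mathsf W(K)$.*

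(ii) *Every atom of a small perturbation lies in the closure of the set of extreme points, and $-\delta_x\in\mathsf W(K)$ for every $x$ in this closure.*

(iii) *$\mathsf W(K)=\mathsf M(\operatorname{bd}K)$ if and only if the union of the segments in $\operatorname{bd}K$ is meagre in $\operatorname{bd}K$.*

For a polytope, $\mathsf W(P)$ is weakly closed, and $\mathsf W^\pm(P)$ consists of the measures with affine densities on the facets. Both features can fail in general.

**Proposition 1.6.** *There are a convex body $K\subset\mathbb R^3$ and a segment $I\subset\operatorname{bd}K$ such that every measure on $I$ with a $C^2$ density belongs to $\mathsf W^\pm(K)$, while the Dirac measure at the midpoint of $I$ does not belong to $\mathsf W(K)$. In particular, $\mathsf W(K)$ is not weakly closed.*

So no system of inequalities $\int\psi\,d\mu\le0$ with continuous $\psi$ can replace (1.2). Theorem 1.4 determines $\mathsf W^\pm(K)$ as an intersection, and we do not claim a simpler formula for it.

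In Section 2 we reduce the problem to limits of concave densities. Section 3 contains a divergence formula on the faces and the proof of Theorem 1.2. We realize the elementary measures in Section 4 and show in Section 5 that they suffice. Section 6 proves the consequences above, and Section 7 treats the isotropic constant.

## 2. Perturbations with concave densities

In this section we linearize the problem by means of the gauge function, a common device in shape optimization (see [LNP]). Assume $0\in\operatorname{int}K$, let $\|\cdot\|_K$ be the gauge, and put
$$V=\int h_K(u)\,\sigma_{K,u}\,dS_K(u).$$
In the polar coordinates $x=sy$, $y\in\operatorname{bd}K$, Lebesgue measure is $s^{n-1}ds\,dV(y)$. Let $\mathcal B$ be the weak closure of
$$\{fV : f\colon\mathbb R^n\to\mathbb R\text{ concave},\ \|fV\|\le1\}.$$
This set is convex, compact and metrizable, and it contains $0$.

**Proposition 2.1.** *For $\mu\in\mathsf M(\operatorname{bd}K)$ and $r\ge0$, the following are equivalent.*

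(i) *$\mu\in r\mathcal B$.*

(ii) *$\mu$ is realized by a family of speed at most $r$.*

(iii) *There are convex bodies $K_i\to K$ and $\beta_i>0$ such that $\beta_i(1_{K_i}-1_K)\,dx\to\mu$ weakly and $\limsup\beta_i\operatorname{vol}(K_i\triangle K)\le r$.*

*Proof.* For $K'$ near $K$, let $\rho(y)=1/\|y\|_{K'}$ on $\operatorname{bd}K$. As $K'\to K$, we have $\rho\to1$ uniformly. For continuous $\psi$, polar coordinates give
$$\begin{aligned}\operatorname{vol}(K'\triangle K)&=(1+o(1))\,\|(\rho-1)V\|,\\ \int_{K'}\psi\,dx-\int_K\psi\,dx&=\int\psi\,(\rho-1)\,dV+o\big(\|(\rho-1)V\|\big).\end{aligned}\tag{2.1}$$

Clearly (ii) implies (iii). Assume (iii). The function $f_i=\beta_i(1-\|\cdot\|_{K_i})$ is concave and equals $\beta_i(\rho_i-1)/\rho_i$ on $\operatorname{bd}K$. By (2.1), $f_iV\to\mu$ and $\limsup\|f_iV\|\le r$. This gives (i).

Assume (i), and choose concave $f_i$ with $f_iV\to\mu$ and $\|f_iV\|\le r$. For small $t$, the set
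$$K^i_t=\{x\in2K:\|x\|_K\le1+tf_i(x)\}$$
is a convex body, and its function $\rho$ satisfies $\rho(y)=1+tf_i(\rho(y)y)$. Hence there are $t_i\downarrow0$ such that, for $t\le t_i$, we have $|\rho-1|\le1/i$ and $|(\rho-1)/t-f_i|\le1/i$ on $\operatorname{bd}K$. Put $K_t=K^i_t$ for $t_{i+1}<t\le t_i$, and $K_t=K$ for $t>t_1$. By (2.1), this family realizes $\mu$ with speed at most $r$. ∎

## 3. The weights on the faces

The aim of this section is to relate the weighted faces of a body to those of its projections onto hyperplanes. Let $L\subset\mathbb R^{m+1}$ be a convex body, $m\ge1$. Call a direction $\xi$ *sharp* if $\xi^\perp$ is sharp for $L$, that is, if $\operatorname{bd}L$ contains no segment parallel to $\xi$. By the theorem of Ewald, Larman and Rogers [ELR], almost every direction is sharp.

Let $\mathcal S(L)\subset\mathsf M^+(\operatorname{bd}L)$ be the weakly closed convex cone generated by the measures
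$$\int a(u)\,\sigma_u^{\xi^\perp}\,dS_{\pi_{\xi^\perp}L}(u),\tag{3.1}$$
where $\xi$ is sharp, $a\ge0$ is bounded and Borel, and $\sigma_u^{\xi^\perp}$ is formed for the body $L$.

**Proposition 3.1.** *For $S_L$-almost every $u$ and every $c\in F(L,u)$, there is a measure $\theta\in\mathcal S(L)$, supported on $F(L,u)$, with*
$$\int\psi\,d\theta=\int\big(m\psi+\langle\nabla\psi,x-c\rangle\big)\,d\sigma_{L,u}\qquad\text{for all }\psi\in C^1(\mathbb R^{m+1}).\tag{3.2}$$

A Green–Gauss formula on faces also appears in [CD]. What we need here is that $\theta$ lies in $\mathcal S(L)$.

Finitely many open hemispheres cover the sphere, so it suffices to treat normals proportional to $(q,-1)$ with $q\in\mathbb R^m$. Let $A\subset\mathbb R^m$ be the projection of $L$, and put
$$H(q)=h_L(q,-1),\qquad\varphi=H^*.$$
The convex conjugate $\varphi$ has domain $A$, and its graph is the lower boundary of $L$. The face with normal $(q,-1)$ is the graph of $x\mapsto\langle x,q\rangle-H(q)$ over the subdifferential $\partial H(q)$.

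The Jacobian of the projection of $\operatorname{bd}L$ depends only on the normal. Hence the projections $\omega_q$ of the measures $\sigma_{L,u}$ are the conditional measures of Lebesgue measure on $A$ given $\nabla\varphi=q$. "Almost every $q$" refers to the image of Lebesgue measure under $\nabla\varphi$, which is equivalent to $S_L$ on this hemisphere.

For a function $\psi$ on $\mathbb R^{m+1}$, write $\psi^q(x)=\psi(x,\langle x,q\rangle-H(q))$. For a smooth, compactly supported probability density $\eta$ on $\mathbb R^m$, let
$$c_\eta(q)=\int\nabla h_{\partial H(q)}(\zeta)\,\eta(\zeta)\,d\zeta\in\partial H(q).$$
This is a generalized Steiner point (see [BF]).

**Lemma 3.2.** *Let $\psi$ be smooth with $\int\psi\,d\theta\le0$ for all $\theta\in\mathcal S(L)$. Then, for each $\eta$ and almost every $q$,*
$$\int\big(m\psi^q+\langle\nabla\psi^q,x-c_\eta(q)\rangle\big)\,d\omega_q\le0 .$$

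*Proof.* Put
$$H_\varepsilon(q)=\int H(q+\varepsilon\zeta)\,\eta(\zeta)\,d\zeta+\tfrac\varepsilon2|q|^2,\qquad\varphi_\varepsilon=H_\varepsilon^*.$$
The maps $\nabla H_\varepsilon$ and $\nabla\varphi_\varepsilon$ are mutually inverse diffeomorphisms of $\mathbb R^m$, and $\nabla H_\varepsilon(q)\in A+\varepsilon q$. As $\varepsilon\to0$,
$$\nabla H_\varepsilon(q)-\varepsilon q=-\int\frac{H(q+\varepsilon\zeta)-H(q)}{\varepsilon}\,\nabla\eta\,d\zeta\ \longrightarrow\ -\int h_{\partial H(q)}\nabla\eta\,d\zeta=c_\eta(q).\tag{3.3}$$
We will use that the maximizers of concave functions converge if the functions converge locally uniformly to a limit with a unique maximizer.

*Step 1: integration by parts.* Fix a smooth $a\ge0$ with compact support, and let $0<\delta\le\varepsilon\le1$. Consider the following functions of $x\in\mathbb R^m$:
$$q=\nabla\varphi_\delta(x),\quad\psi_\delta=\psi(x,\varphi_\delta(x)),\quad X=x-\nabla H_\varepsilon(q),\quad\Delta=H_\delta(q)-H_\varepsilon(q).$$
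They satisfy $\nabla\Delta=D^2\varphi_\delta\,X$ and $\operatorname{div}X=m-\operatorname{tr}(D^2H_\varepsilon(q)D^2\varphi_\delta)$. We expand $\int\operatorname{div}(a(q)\psi_\delta X)\,dx=0$. The derivative of $a(q)$ contributes $\int\psi_\delta\langle(\nabla a)(q),\nabla\Delta\rangle\,dx$, which we integrate by parts. The result is
$$\begin{aligned}\int a(q)\big(m\psi_\delta+\langle\nabla\psi_\delta,X\rangle\big)dx={}&\int a(q)\,\psi_\delta\operatorname{tr}\big(D^2H_\varepsilon(q)D^2\varphi_\delta\big)dx\\&+\int\Delta\,\operatorname{div}\big(\psi_\delta\,(\nabla a)(q)\big)dx.\end{aligned}\tag{3.4}$$
All integrands vanish outside $U_\delta=\nabla H_\delta(\operatorname{supp}a)$, and these sets are uniformly bounded. On $U_\delta$ we have $|\Delta|\le C\varepsilon$, and the last divergence is at most $C(1+\operatorname{tr}D^2\varphi_\delta)$ in absolute value. Here $C$ is independent of $\delta$ and $\varepsilon$.

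Substituting $s=\partial_j\varphi_\delta$ on the lines parallel to the $j$-th axis gives $\int_{U_\delta}\partial_j^2\varphi_\delta\,dx\le C$. So the last integral in (3.4) is $O(\varepsilon)$, uniformly in $\delta$.

*Step 2: the sign of the trace term.* By Fubini's theorem, almost every unit vector $v\in\mathbb R^m$ has the property that $(v,s)$ is sharp for almost every $s\in\mathbb R$. Fix such a $v$ and a continuous $b\ge0$ with compact support. We claim that
$$\lim_{\delta\to0}\int b(q)\,\psi_\delta\,\partial_v^2\varphi_\delta\,dx\le0.\tag{3.5}$$

For $y\in v^\perp\subset\mathbb R^m$ and $s\in\mathbb R$, let $x_\delta$ be the point of $y+\mathbb Rv$ at which $\partial_v\varphi_\delta=s$, and let $q_\delta=\nabla\varphi_\delta(x_\delta)$. The integral in (3.5) equals
$$\int_{\mathbb R}\int_{v^\perp}b(q_\delta)\,\psi(x_\delta,\varphi_\delta(x_\delta))\,dy\,ds.$$
The integrand is uniformly bounded and vanishes outside a fixed bounded set.

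Fix $s$ with $(v,s)$ sharp. Let $L'$ be the image of $L$ under the projection
$$(x,z)\mapsto(x-\langle x,v\rangle v,\ z-s\langle x,v\rangle)$$
along $(v,s)$. Then $h_{L'}(q',-1)=H(q'+sv)$ for $q'\in v^\perp$. Let $\varphi'$ be the function whose graph is the lower boundary of $L'$.

The point $q_\delta$ maximizes $\langle y,q\rangle-H_\delta(q)$ on the hyperplane $\langle q,v\rangle=s$. Hence, for almost every $y$ in the domain of $\varphi'$, we have $q_\delta\to\bar q=\nabla\varphi'(y)+sv$. Every accumulation point of $(x_\delta,\varphi_\delta(x_\delta))$ lies in $F(L,(\bar q,-1))$ and projects to $(y,\varphi'(y))$. By sharpness there is only one such point, say $P(y)$. If $y$ is outside the domain of $\varphi'$, then $b(q_\delta)=0$ for small $\delta$.

The inner integral therefore tends to $\int b(\bar q)\,\psi(P(y))\,dy$. The body $L'$ is a linear image of $\pi_{(v,s)^\perp}L$, and linear maps change surface area by a factor depending only on the normal. So this limit is the integral of $\psi$ against a measure of the form (3.1), and it is non-positive. Dominated convergence gives (3.5).

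Now fix $\varepsilon$. The matrices $D^2H_\varepsilon(q)$, $q\in\operatorname{supp}a$, form a compact set of positive definite matrices. This set lies in a cone generated by finitely many $v_l\otimes v_l$, with each $v_l$ as above. Triangulating that cone, we can write
$$a\,D^2H_\varepsilon=\sum_lb_l\,v_l\otimes v_l$$
with continuous, compactly supported $b_l\ge0$. By (3.5), the trace term in (3.4) has a non-positive limit as $\delta\to0$.

*Step 3: passage to the limit.* As $\delta\to0$, we have $\nabla\varphi_\delta\to\nabla\varphi$ and $\varphi_\delta\to\varphi$ almost everywhere on $A$. Outside $A$, eventually $a(\nabla\varphi_\delta)=0$. Thus (3.4) yields
$$\int_Aa(q)\big(m\psi^q(x)+\langle\nabla\psi^q(x),x-\nabla H_\varepsilon(q)\rangle\big)\Big|_{q=\nabla\varphi(x)}dx\le C\varepsilon .$$
Let $\varepsilon\to0$, use (3.3), and disintegrate. Since $a$ was arbitrary, the lemma follows. ∎

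*Proof of Proposition 3.1.* Let $\mathcal P$ be the set of functions $\psi$ allowed in Lemma 3.2. Apply the lemma to a countable subset of $\mathcal P$ that is dense in the $C^1$ norm on a ball containing $L$. Let $\eta$ range over a countable family containing, for each $\zeta_0\in\mathbb R^m$, a sequence whose supports shrink to $\zeta_0$.

Along such a sequence, $\langle c_\eta(q),\zeta_0\rangle\to h_{\partial H(q)}(\zeta_0)$. So the points $c_\eta(q)$ have closed convex hull $\partial H(q)$. The right-hand side $\ell(\psi)$ of (3.2) is affine in $c$. It follows that, for almost every $u$ and all $c\in F(L,u)$, we have $\ell\le0$ on $\mathcal P$.

The set $\mathcal P$ contains all smooth functions that are non-positive on $\operatorname{bd}L$. Hence $\ell$ is given by a positive measure $\theta$, which is evidently supported on $F(L,u)$. Subtracting small constants and smoothing shows that $\mathcal P$ is dense in the polar cone of $\mathcal S(L)$ in $C(\operatorname{bd}L)$. The bipolar theorem gives $\theta\in\mathcal S(L)$. ∎

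*Proof of Theorem 1.2.* The case $m=0$ is trivial, so let $m\geq1$. Let $u$ be as in Proposition 3.1, $F=F(L,u)$ and $c\in\operatorname{relint}F$. For smooth $\psi\ge0$, put $\psi_t(x)=\psi(c+t(x-c))$. By (3.2),
$$\frac d{dt}\Big(t^m\int\psi_t\,d\sigma_{L,u}\Big)=t^{m-1}\int\psi_t\,d\theta\ge0 .$$
Hence $\sigma_{L,u}(c+t(F-c))\ge t^m$ for $0<t<1$, and $\sigma_{L,u}$ is concentrated on $\operatorname{relint}F$. (This fact goes back to Larman [Lar].)

Faces of dimension $0$ or $m$ need no further argument, so fix $0<k<m$. Choose $k$ of the coordinates, and write $x=(t,x'')$ and $q=(q',q'')$ accordingly. Let $\Sigma\subset\mathbb R^k$ be a $k$-simplex with rational vertices $t_0,\dots,t_k$. Let $Q$ be the Borel set of those $q$ for which $\partial H(q)$ has dimension $k$ and its projection to $\mathbb R^k$ contains $\Sigma$ in its interior.

Let $L_t\subset\mathbb R^{m-k+1}$ be the slice of $L$ over $t$. For $q\in Q$ and $t\in\Sigma$, the face $F(L_t,(q'',-1))$ is the slice of $F(L,(q,-1))$ over $t$. It is therefore a single point, depending affinely on $t$. If $t=\sum\alpha_jt_j$ in barycentric coordinates, this point is also the face of $L^\alpha=\sum\alpha_jL_{t_j}$ with normal $(q'',-1)$.

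Let $Q'\subset Q$ be compact, and let $N$ be the set of unit vectors in the directions $(q'',-1)$, $q\in Q'$. By the preceding paragraph, the slice of $\bigcup_{q\in Q'}\partial H(q)$ over $t\in\Sigma$ has volume
$$\int_N|u_{m-k+1}|\,dS_{L^\alpha}(u).$$
By the expansion into mixed area measures [Sch, Section 5.1], this is a polynomial of degree at most $m-k$ in $t$.

Thus the $t$-marginals of the $\omega_q$, restricted to $\Sigma$ and integrated over any compact $Q'\subset Q$, have polynomial densities of degree at most $m-k$. Such measures form a finite-dimensional space, which is cut out by countably many test functions. So the same is true for almost every single $q\in Q$.

There are only countably many choices of coordinates and of $\Sigma$. For a given $k$-dimensional face, choose coordinates in which it projects injectively to $\mathbb R^k$. The interiors of the admissible simplices cover the interior of its projection, and the polynomials agree on overlaps. Since the relative boundary carries no mass, the theorem follows. ∎

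## 4. Realization of the elementary measures

This section contains the constructive half of Theorem 1.4.

**Proposition 4.1.** $\mathcal E(K)\subset\mathcal B$.

For a weakly compact convex set $\mathcal X\subset\mathsf M(\operatorname{bd}K)$ containing $0$, define
$$\mathcal T_p(\mathcal X)=\big\{\tau\in\mathsf M^+(\operatorname{bd}K):-\gamma^p\tau\in\|\gamma^p\tau\|\,\mathcal X\ \text{ for all $p$-admissible }\gamma\colon\mathbb R^n\to\mathbb R\big\}.$$
This is a weakly closed convex cone, because $\gamma$ is continuous and $\|\gamma^p\tau\|=\int|\gamma|^p\,d\tau$. By definition, $V\in\mathcal T_1(\mathcal B)$.

In the next two lemmas, $E$ is sharp of dimension $m+1$, $L=\pi_EK$ and $p=n-m$. The higher powers in (1.1) arise from cutting caps off parallel sections.

**Lemma 4.2.** *If $p\ge2$ and $v\in E$ is a unit vector, then*
$$\tau_v=\int\langle u,v\rangle_+\,\sigma^E_u\,dS_L(u)\in\mathcal T_p(\mathcal B).$$

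*Proof.* Let $Y=E\cap v^\perp$ and $K_y=K\cap\pi_Y^{-1}(y)$. For $y\in\operatorname{relint}\pi_YK$, the section $K_y$ has dimension $p$. By sharpness, it has a unique highest point $z(y)$ in direction $v$. The area formula gives $\tau_v=z_*(dy)$.

For $x\in K$, let
$$\Phi(x)=\operatorname{vol}_p\{x'\in K:\pi_Yx'=\pi_Yx,\ \langle x',v\rangle\ge\langle x,v\rangle\}^{1/p}.$$
The Brunn–Minkowski inequality shows that $\Phi$ is concave on $K$. Hence, for convex $\gamma\ge0$, the set
$$K^t=\operatorname{cl}\{x\in K:\Phi(x)\ge t\gamma(x)\}$$
is convex.

The cap $\{x\in K_y:\Phi(x)<s\}$ has volume $\min\{s^p,\operatorname{vol}_pK_y\}$ and shrinks to $z(y)$ as $s\to0$. Since $\gamma$ is continuous, it follows that, for continuous $\psi$,
$$t^{-p}\int_{K_y\cap\{\Phi<t\gamma\}}\psi\ \longrightarrow\ \gamma(z(y))^p\,\psi(z(y))\qquad(t\to0).$$
The left-hand side is bounded by $\max_K|\psi|\cdot\max_K\gamma^p$. Integrating over $y$ gives $t^{-p}(1_{K^t}-1_K)\,dx\to-\gamma^p\tau_v$ and $t^{-p}\operatorname{vol}(K\setminus K^t)\to\|\gamma^p\tau_v\|$. In particular $K^t\to K$, and Proposition 2.1 applies. ∎

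**Lemma 4.3.** *For $S_L$-almost every $u$, we have $\sigma_u^E\in\mathcal T_p(\mathcal B)$.*

*Proof.* Suppose that $\tau=\int b(u)\sigma^E_u\,dS_L(u)\in\mathcal T_p(\mathcal B)$ for a continuous $b\ge0$. Let $a\ge0$ be continuous on the unit sphere of $E$, and let $\gamma$ be $p$-admissible. Define
$$\gamma_j(x)=\max_{u\in E,\ |u|=1}\big[a(u)\gamma(x)-j\,(h_K(u)-\langle x,u\rangle)\big],$$
and take the positive part if $p\ge2$. These functions are $p$-admissible and uniformly bounded on $\iota_E(\operatorname{bd}L)$. If $L$ has a unique outer normal $u$ at $\pi_Ex$, then $\gamma_j(x)\to a(u)\gamma(x)$. By dominated convergence,
$$\int a^pb\,\sigma_u^E\,dS_L(u)\in\mathcal T_p(\mathcal B).$$
By approximation in $L^1(S_L)$, we may replace $a^p$ by the indicator of any Borel set.

Since $C(\operatorname{bd}K)$ is separable, $\mathcal T_p(\mathcal B)$ is cut out by countably many linear inequalities. Hence $\sigma^E_u\in\mathcal T_p(\mathcal B)$ for almost every $u$ with $b(u)>0$. Apply this to $\tau=V$ if $p=1$. If $p\ge2$, apply it to $\tau_{\pm v}$, with $v$ running through an orthonormal basis of $E$. ∎

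For each sharp $E$, we now fix a set $\Omega_E$ of normals of full $S_L$-measure such that, for $u\in\Omega_E$:

- the conclusions of Theorem 1.2, Proposition 3.1 (if $m\ge1$) and Lemma 4.3 hold;
- $\sigma_{L,u}$ is concentrated on points at which $u$ is the only outer normal;
- all cells representing $\sigma_u^E$ belong to $\mathcal C_m(K)$.

By minimality, $\mathcal C_m(K)$ is the closure of the set of cells representing the measures $\sigma_u^E$ with $\dim E=m+1$ and $u\in\Omega_E$.

*Proof of Proposition 4.1.* Consider a measure (1.1), and let $(D_i,w_i,T_i)\to(D,w,T)$ be representing cells as just described. Put $p=n-m$.

Suppose first that $\gamma$ is $p$-admissible on all of $\mathbb R^k$. Since $T_i$ is injective, $\gamma$ is the composition of $T_i$ with a $p$-admissible function on $\mathbb R^n$. Lemma 4.3 gives
$$-(T_i)_*(\gamma^pw_i1_{D_i}dx)\in\Big(\int_{D_i}|\gamma|^pw_i\,dx\Big)\mathcal B,$$
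and this relation passes to the limit.

A general $\gamma$ is the increasing limit on $\operatorname{int}D$ of maxima of finitely many affine functions, among which we include $0$ if $p\ge2$. Dominated convergence completes the proof. ∎

## 5. Concentration at the boundary of a face

It remains to show that the elementary measures generate $\mathcal B$. The difficulty is that convex densities can concentrate at the relative boundary of a face. We show that such a concentration lowers $m$ by one and raises the exponent by one. For polytopes, the converse passage is carried out in [K1, Section 5].

Let $\mathcal A_m$ be the set of measures $-\gamma^{n-m}\sigma^E_u$ of norm at most $1$, where $E$ is sharp of dimension $m+1$, $u\in\Omega_E$, and $\gamma$ is $(n-m)$-admissible on $\mathbb R^n$. Let $\mathcal B_m$ be its weakly closed convex hull, and put $\mathcal B_{-1}=\{0\}$. Lemma 4.3 and the identity $fV=\int h_K(u)\,f\sigma_{K,u}\,dS_K(u)$ show that
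$$\mathcal B_m\subset\mathcal B\quad\text{for all }m,\qquad\mathcal B_{n-1}=\mathcal B.\tag{5.1}$$

**Proposition 5.1.** *Every measure in the weak closure of $\mathcal A_m$ has the form $(1-\beta)\mu_0+\beta\mu_1$, with $\beta\in[0,1]$, $\mu_0\in\mathcal E(K)$ and $\mu_1\in\mathcal B_{m-1}$. If $m=0$, one can take $\beta=0$.*

We first separate the regular part of a limit from its boundary part.

**Lemma 5.2.** *Let $(D_i,w_i,T_i)\to(D,w,T)$ be cells with $k\ge1$, and put $\omega_i=w_i1_{D_i}dx$ and $\omega=w1_Ddx$. Let $\gamma_i$ be $p$-admissible on $\mathbb R^k$ with $\int|\gamma_i|^pd\omega_i\le1$. After passing to a subsequence, there are a $p$-admissible $\gamma$ on $\operatorname{int}D$ and a measure $\kappa\in\mathsf M^+(\operatorname{bd}D)$ such that:*

(i) *$\gamma_i^p\omega_i\to\gamma^p\omega+\kappa$ and $\int|\gamma|^pd\omega+\|\kappa\|\le1$;*

(ii) *$g_i^p\omega_i\to\kappa$ for some smooth convex $g_i\ge0$ on $\mathbb R^k$ that vanish on $t_iD_i$, where $t_i\in(0,1)$ and $t_i\to1$.*

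*Proof.* By compactness of the space of cells, $\omega_i(B)\ge c(r)>0$ for every ball $B\subset D_i$ of radius $r$. Suppose that the ball of radius $2r$ about $x$ lies in $D_i$. Then $\gamma_i\ge\gamma_i(x)$ on one half of it, so $\gamma_i(x)\le c(r)^{-1/p}$. Thus the $\gamma_i$ are eventually uniformly bounded above on each compact subset of $\operatorname{int}D$, and $\gamma_i\le C$ on $\frac12B^k$.

There are also points $y_i\in\frac14B^k$ with $|\gamma_i(y_i)|\le C$. For $x\in D_i$, the point $y_i+(y_i-x)/(8n)$ lies in $\frac12B^k$. Convexity now gives $\gamma_i\ge-C'$ on all of $D_i$.

A subsequence therefore converges locally uniformly on $\operatorname{int}D$ to a $p$-admissible $\gamma$ [Roc, Theorem 10.9]. Along a further subsequence, the positive measures $(\gamma_i)_+^p\omega_i$ converge. Their limit is $\gamma_+^p\omega+\kappa$ for some $\kappa\ge0$ on $\operatorname{bd}D$. The negative parts are bounded and converge almost everywhere. This proves (i).

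For $M>0$ we have
$$0\le(\gamma_i)_+^p-(\gamma_i-M)_+^p\le pM(\gamma_i)_+^{p-1}.$$
These differences, multiplied by $w_i1_{D_i}$, are bounded in $L^{p/(p-1)}$ (in $L^\infty$ if $p=1$) and converge almost everywhere. They thus converge in $L^1$, and
$$(\gamma_i-M)_+^p\,\omega_i\to(\gamma-M)_+^p\,\omega+\kappa.$$
The right-hand side tends to $\kappa$ as $M\to\infty$. Given $t<1$, the function $(\gamma_i-M)_+$ vanishes on $tD_i$ once $M$ and $i$ are large. A diagonal choice, followed by mollification at a sufficiently small scale, gives (ii). ∎

The next lemma uses the homogeneity argument of Fillastre [Fil], which also enters Kipp's proof.

**Lemma 5.3.** *Let $g\ge0$ be smooth and convex on $\mathbb R^k$, and suppose that it vanishes on $tD$, where $0<t<1$ and $D$ is a convex body with $0\in\operatorname{int}D$. Then*
$$G(x)=\int_0^1g(\rho x)^p\,\rho^{-p-2}\,d\rho$$
*is smooth, $G^{1/(p+1)}$ is convex, and*
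$$\langle\nabla G,x\rangle=g^p+(p+1)G,\qquad0\le G\le(1-t)\,t^{-p-2}g^p .$$
*The upper bound is asserted on $D$.*

*Proof.* Smoothness holds because $g$ vanishes near $0$. For the identity, differentiate $G(rx)=r^{p+1}\int_0^rg(\rho x)^p\rho^{-p-2}d\rho$ at $r=1$. For the bound, note that $g(\rho x)\le g(x)$ for $\rho\le1$, and that $g(\rho x)=0$ for $\rho\le t$ and $x\in D$.

On $\mathbb R^k\times(0,\infty)$, consider
$$\hat G(x,s)=\int_0^\infty\Big[(s+r)\,g\Big(\frac x{s+r}\Big)\Big]^p dr .$$
The function $(x,s)\mapsto s\,g(x/s)$ is convex and non-negative, so $\hat G$ is convex. It is homogeneous of degree $p+1$, and $\hat G(\cdot,1)=G$. Hence $\hat G^{1/(p+1)}$ is non-negative, homogeneous of degree one, and has convex sublevel sets. Such a function is convex. ∎

*Proof of Proposition 5.1.* Put $p=n-m$, and let $\mu$ be the limit of a sequence in $\mathcal A_m$, with underlying measures $\sigma_{u_i}^{E_i}$. Represent these by cells $(D_i,w_i,T_i)$. Passing to a subsequence, we may assume that the cells converge to $(D,w,T)\in\mathcal C_m(K)$.

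If $k=0$, which is always the case for $m=0$, then $\mu$ is elementary. Otherwise, Lemma 5.2 gives
$$\mu=-T_*(\gamma^p\omega)-T_*\kappa,\qquad\int|\gamma|^pd\omega+\|\kappa\|\le1.$$
It suffices to prove that $-T_*\kappa\in\|\kappa\|\,\mathcal B_{m-1}$.

Apply Proposition 3.1 to $L_i=\pi_{E_i}K$, with $u=u_i$ and $c=\pi_{E_i}T_i(0)$. Pulling back by the affine bijection $\pi_{E_i}T_i\colon D_i\to F(L_i,u_i)$, we get positive measures $\theta_i$ on $D_i$ with
$$\int\psi\,d\theta_i=\int\big(m\psi+\langle\nabla\psi,x\rangle\big)\,d\omega_i\qquad\text{for }\psi\in C^1(\mathbb R^k),$$
and with $(T_i)_*\theta_i\in(\iota_{E_i})_*\mathcal S(L_i)$.

If $\xi\in E_i$ is a sharp direction for $L_i$, then $E'=E_i\cap\xi^\perp$ is sharp for $K$, and $\iota_{E'}$ is the composition of the two lifts. Hence $(T_i)_*\theta_i$ lies in the closed convex cone generated by the measures $\sigma^{E'}_u$ with $\dim E'=m$ and $u\in\Omega_{E'}$. Since $p+1=n-(m-1)$, each of these belongs to $\mathcal T_{p+1}(\mathcal B_{m-1})$. Therefore
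$$(T_i)_*\theta_i\in\mathcal T_{p+1}(\mathcal B_{m-1}).$$

Let $G_i$ be obtained by Lemma 5.3 from the function $g_i$ of Lemma 5.2(ii). Since $G_i^{1/(p+1)}$ is convex and $T_i$ is injective,
$$-(T_i)_*(G_i\theta_i)\in\|G_i\theta_i\|\,\mathcal B_{m-1}.\tag{5.2}$$
On the other hand, for $\psi\in C^1(\mathbb R^k)$,
$$\int\psi\,G_i\,d\theta_i=\int\psi\,g_i^p\,d\omega_i+\int\big((n+1)\psi+\langle\nabla\psi,x\rangle\big)\,G_i\,d\omega_i .$$
The last integral tends to zero, by the bound in Lemma 5.3 and $t_i\to1$. Thus $G_i\theta_i\to\kappa$ weakly, and the masses converge. Letting $i\to\infty$ in (5.2) finishes the proof. ∎

*Proof of Theorem 1.4.* By Proposition 2.1, we must show that $\mathcal B$ is the set of barycenters of probability measures concentrated on $\mathcal E(K)$. Such barycenters lie in $\mathcal B$ by Proposition 4.1.

Conversely, by Choquet's theorem [Phe], every point of the metrizable compact convex set $\mathcal B$ is the barycenter of a probability measure on the Borel set of its extreme points. So it suffices to show that every extreme point $\mu$ of $\mathcal B$ is elementary.

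Using (5.1), choose the least $m\ge0$ with $\mu\in\mathcal B_m$. Then $\mu$ is extreme in $\mathcal B_m$. By Milman's converse to the Krein–Milman theorem [Phe], it lies in the closure of $\mathcal A_m$. Write $\mu=(1-\beta)\mu_0+\beta\mu_1$ as in Proposition 5.1, with $\beta=0$ if $m=0$. Both $\mu_0$ and $\mu_1$ lie in $\mathcal B$. If $\beta>0$, extremality gives $\mu=\mu_1\in\mathcal B_{m-1}$, contrary to the choice of $m$. Hence $\mu=\mu_0\in\mathcal E(K)$. ∎

## 6. Polytopes, atoms and a non-closed cone

We now derive the consequences stated in the introduction. We use that (1.2) remains valid when tested against bounded Borel functions, by the monotone class theorem.

**Remark 6.1.** Let $P$ be a polytope and $E$ sharp of dimension $m+1$. Almost every $\sigma^E_u$ is the uniform measure on an $m$-face of $P$.

Every $m$-face occurs, by descending induction on $m$. Indeed, a ridge of a polytope projects to a facet along any sharp direction whose scalar products with the two adjacent facet normals have opposite signs. The cells representing these finitely many measures form a closed set, which is thus $\mathcal C_m(P)$.

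On the relative interior of an $m$-face, (1.2) therefore has a density $-\int\gamma_\nu^{\,p}\,d\lambda(\nu)$, where $p=n-m$ and each $\gamma_\nu$ is $p$-admissible. By Minkowski's inequality, $(\int\gamma_\nu^{\,p}\,d\lambda)^{1/p}$ is again $p$-admissible. This is Kipp's theorem.

*Proof of Corollary 1.5.* (i) The measure (1.1) is concentrated on $T(\operatorname{int}D)$. This set is convex and relatively open, so it lies in the relative interior of a single face [Sch, Theorem 2.1.2]. Hence $\nu|_A\in\{\nu,0\}$ for $\nu\in\mathcal E(K)$, and $\mu|_A=r\int\nu|_A\,d\lambda\in r\mathcal B$.

(ii) The measure (1.1) can have an atom at $x$ only if $T\equiv x$. In that case, $\{x\}$ is a limit of faces, so $x$ is a limit of extreme points.

Conversely, the line $\mathbb Ru$ is sharp for almost every $u$, since $h_K$ is differentiable almost everywhere. The corresponding points $F(K,u)$ approximate every exposed point. By Straszewicz's theorem, they approximate every extreme point. So $\mathcal C_0(K)$ contains a cell with image $\{x\}$ for each $x$ in the closure of the extreme points, and $-\delta_x\in\mathcal E(K)$.

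(iii) Let $Z_\varepsilon$ be the union of the segments of length $\varepsilon$ in $\operatorname{bd}K$. This set is closed. By Baire's theorem, the condition in (iii) says that every $Z_\varepsilon$ is nowhere dense.

Assume this, and let $x\in\operatorname{bd}K$. Arbitrarily near $x$, there is a relatively open set that misses $Z_\varepsilon$. It has positive area, so it meets a face $F(K,u)$ with $u\in\Omega_{\mathbb R^n}$. That face has diameter at most $2\varepsilon$. Letting $\varepsilon\to0$, we find a cell in $\mathcal C_{n-1}(K)$ with $T\equiv x$. Thus $\pm\delta_x\in\mathcal B$ for all $x$, and $\mathcal B$ is the unit ball of $\mathsf M(\operatorname{bd}K)$.

Conversely, let $\delta_x\in\mathsf W(K)$. Since (1.1) is non-positive for $m<n-1$, some cell in $\mathcal C_{n-1}(K)$ has $T\equiv x$. Hence $F(K,u_i)\to\{x\}$ for suitable $u_i\in\Omega_{\mathbb R^n}$. Choose $y_i\in F(K,u_i)$ at which $u_i$ is the only normal. Every boundary segment through $y_i$ lies in $F(K,u_i)$, so $y_i\notin Z_\varepsilon$ for large $i$. If this holds for all $x$, then every $Z_\varepsilon$ is nowhere dense. ∎

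*Proof of Proposition 1.6.* We intersect a cylinder with a cone:
$$K=\{(y,z)\in\mathbb R^2\times[1,2]:\ |y|^2\le2y_1,\ \ |y|^2\le2zy_2\},\qquad I=\{0\}\times[1,2].$$
Near $I$, the lateral boundary of $K$ consists of $I$ and two families of segments:

- the generators $\{y\}\times[1,2]$ of the cylinder, with $|y|^2=2y_1$ and small $y_2>0$;
- the generators $\{(zy,z):1\le z\le2\}$ of the cone, with $|y|^2=2y_2$ and small $y_1>0$.

In particular, the midpoint of $I$ is not a limit of extreme points. By Corollary 1.5(ii), its Dirac measure is not in $\mathsf W(K)$.

The conditional measures are proportional to $dz$ on the first family and to $z\,dz$ on the second. Both families converge to $I$, so $\mathcal C_2(K)$ contains cells on $I$ with both weights. Hence $(f_1(z)+zf_2(z))\,dz\in\mathsf W(K)$ for all concave $f_1,f_2$ on $[1,2]$ that are integrable.

Given $\psi\in C^2[1,2]$, take $f_1=\psi-Mz^2$ and $f_2=Mz$ with $M$ large. This shows that $\psi\,dz\in\mathsf W(K)$, and the same holds for $-\psi$. The Dirac measure at the midpoint is a weak limit of such measures. ∎

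## 7. A condition for local maximizers of the isotropic constant

Although $\mathsf W(K)$ depends on limits of faces, its polar cone has a description on the faces themselves. The following is immediate from Proposition 2.1 and the identity $\mathcal B=\mathcal B_{n-1}$.

**Proposition 7.1.** *A function $h\in C(\operatorname{bd}K)$ satisfies $\int h\,d\mu\le0$ for all $\mu\in\mathsf W(K)$ if and only if, for $S_K$-almost every $u$,*
$$\int hf\,d\sigma_{K,u}\le0\qquad\text{for all concave }f\colon\mathbb R^n\to\mathbb R .$$

Facewise conditions of this type are familiar from the monopolist's problem; see [MRZ].

We apply this to the isotropic constant $L_K$. According to the preprint [OAI], its only global maximizers are simplices. Our statement concerns local maximizers in the Hausdorff metric, for which other necessary conditions are given in [MR, K2]. It extends the condition of [K1, Section 7] from polytopes to all convex bodies.

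**Corollary 7.2.** *Let $K$ be a local maximizer of $L_K$ with centroid $0$ and identity covariance matrix. For $S_K$-almost every $u$, a random vector $X$ with law $\sigma_{K,u}$ satisfies*
$$\mathbb E\big[(|X|^2-n-2)f(X)\big]\le0\qquad\text{for all concave }f\colon\mathbb R^n\to\mathbb R,$$
*with equality for affine $f$. Moreover, the extreme points of $K$ form a set of surface area zero.*

*Proof.* Along a family realizing $\mu$, the derivative of $L^{2n}_{K_t}$ at $t=0$ is $\operatorname{vol}(K)^{-3}\int(|x|^2-n-2)\,d\mu$; see [Rad] and [K1, Section 1]. Proposition 7.1 gives the first claim.

By Theorem 1.2, almost every boundary point lies in the relative interior of its face $F(K,u)$. So for almost every extreme point $x$, this face is $\{x\}$, and the first claim gives $|x|^2=n+2$.

Suppose that the extreme points have positive area. Then a subset of $\operatorname{bd}K$ of positive area lies on a sphere. By Aleksandrov's theorem, $\operatorname{bd}K$ has a second-order expansion at some density point of this subset, and it must agree with the expansion of the sphere. But Meyer and Reisner [MR] proved that a local maximizer has no boundary point of positive generalized Gauss curvature. ∎

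## References

[BF] R. Baier, E. Farkhi, *Regularity and integration of set-valued maps represented by generalized Steiner points*, Set-Valued Anal. 15 (2007).

[CD] L. Caravenna, S. Daneri, *The disintegration of the Lebesgue measure on the faces of a convex function*, J. Funct. Anal. 258 (2010).

[Cio] K. J. Ciosmak, *Leaves decompositions in Euclidean spaces*, arXiv:2108.07193.

[ELR] G. Ewald, D. G. Larman, C. A. Rogers, *The directions of the line segments and of the r-dimensional balls on the boundary of a convex body in Euclidean space*, Mathematika 17 (1970).

[Fil] F. Fillastre, *A short elementary proof of reversed Brunn–Minkowski inequality for coconvex bodies*, Sémin. Théor. Spectr. Géom. 34 (2016–2017).

[K1] C. Kipp, *Small perturbations of polytopes*, J. Funct. Anal. 287 (2024).

[K2] C. Kipp, *Shadow systems, decomposability and isotropic constants*, arXiv:2411.08722.

[LNP] J. Lamboley, A. Novruzi, M. Pierre, *Estimates of first and second order shape derivatives in nonsmooth multidimensional domains and applications*, arXiv:1505.05787.

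[Lar] D. G. Larman, *On a conjecture of Klee and Martin for convex bodies*, Proc. London Math. Soc. 23 (1971).

[MR] M. Meyer, S. Reisner, *The isotropy constant and boundary properties of convex bodies*, Proc. Amer. Math. Soc. 144 (2016).

[MRZ] R. J. McCann, C. Rankin, K. S. Zhang, *The monopolist's free boundary problem in the plane*, arXiv:2412.15505.

[OAI] OpenAI, *A sharp entropy bound and the simplex inequality for isotropic constants*, preprint (2026), github.com/openai/math.

[Phe] R. R. Phelps, *Lectures on Choquet's Theorem*, 2nd ed., Springer, 2001.

[Rad] L. Rademacher, *A simplicial polytope that maximizes the isotropic constant must be a simplex*, Mathematika 62 (2016).

[Roc] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[Sch] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[Wei] H. Weisshaupt, *A measure-valued approach to convex set-valued dynamics*, Set-Valued Anal. 9 (2001).
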